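\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,charter,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\om}{\omega}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\rownorm}[1]{\|#1\|_{\mathrm{row}}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\GL}{GL}
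\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\Tr}{Tr}

\title{Wandering subspaces and affiliated skew fields of non-commutative meromorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Augat, Martin, Shamovich and Tornes. Suppose that $\Xi$ is a $d$-tuple in a finite von Neumann algebra, of row-norm less than $r$, and that the equation $\sum_k[T_k,\Xi_k]=0$ has no non-zero trace-class solution. Then every full matrix of free power series with radius of convergence at least $r$ becomes invertible, as an affiliated operator, when evaluated at $\Xi$. Hence the corresponding skew field of meromorphic functions embeds into the affiliated operators. Given a matrix $H$ of such series, we consider the rows of series that annihilate $\Ker H(\Xi)$. One commutator computation bounds the wandering dimension of this module by the von Neumann rank of $H(\Xi)$, and the Wold decomposition then factors $H$. The proof uses no realizations, matrix centres or free products.
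\end{abstract}

\section{Introduction}

Throughout, $(\fM,\tau)$ is a von Neumann algebra with a faithful normal tracial state, acting on $\cJ:=L^2(\fM,\tau)$, and $\widetilde{\fM}$ is its $*$-algebra of affiliated operators. We fix a tuple $\Xi=(\Xi_1,\dots,\Xi_d)\in\fM^{1\times d}$, not necessarily self-adjoint, and write $\rownorm{\Xi}:=\|\sum_k\Xi_k\Xi_k^*\|^{1/2}$.

Call a $d$-tuple $T$ of operators on $\cJ$ a \emph{cycle} if $\sum_k[T_k,\Xi_k]=0$. The invariant $\Delta(\Xi)$ of Connes and Shlyakhtenko \cite{CS} is $d$ minus the Murray--von Neumann dimension of the Hilbert--Schmidt closure of the finite-rank cycles. Using trace-class cycles instead gives the invariant $\Delta_1(\Xi)$ of Charlesworth and Shlyakhtenko \cite{ChS}. Only the zero Hilbert module has dimension zero, so $\Delta_1(\Xi)=d$ means exactly that
\begin{equation}\label{nocycles}
T_1,\dots,T_d\in\TC(\cJ),\quad \sum_{k=1}^d[T_k,\Xi_k]=0\qquad\Longrightarrow\qquad T_1=\dots=T_d=0,
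\end{equation}
where $\TC$ denotes the trace class. Mai, Speicher and Yin \cite[Theorem 1.1]{MSY} showed that $\Delta(\Xi)=d$ precisely when $\Xi$ generates a copy of the free skew field in $\widetilde{\fM}$.

For $0<r\le+\infty$, let $\sO_d(r)$ be Popescu's ring of power series in $d$ non-commuting variables with radius of convergence at least $r$ \cite{Pop-holo}. The \emph{inner rank} $\rho(H)$ of $H\in\sO_d(r)^{p\times\ell}$ is the least $m\geq 0$ for which $H$ is the product of a $p\times m$ and an $m\times\ell$ matrix over $\sO_d(r)$. An $\ell\times\ell$ matrix is \emph{full} if its inner rank is $\ell$. Augat, Martin and Shamovich \cite[Theorem 4.3]{AMS} proved that $\sO_d(r)$ is a semifir, so that it has a universal skew field of fractions, $\sM_d(r)$. Together with Tornes, they then obtained the following analytic counterpart of the Mai--Speicher--Yin embedding \cite[Theorem 6.6, Corollary 6.9]{AMST}. We state it with the rank formula, which they deduce for square matrices \cite[Theorem 6.14]{AMST} and which our argument gives directly.

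\begin{thm*}[Theorem \ref{main} and Corollary \ref{embed}]
Let $0<r\le+\infty$, and suppose that $\rownorm{\Xi}<r$ and $\Delta_1(\Xi)=d$. Then $\rank H(\Xi)=\rho(H)$ for every matrix $H$ over $\sO_d(r)$. In particular, if $H$ is full, then $H(\Xi)$ has trivial kernel and co-kernel and is invertible over $\widetilde{\fM}$. Evaluation at $\Xi$ extends to an embedding $\sM_d(r)\hookrightarrow\widetilde{\fM}$.
\end{thm*}

The only earlier proof that we know is the one in \cite{AMST}. It constructs operator realizations with controlled joint spectral radius and re-centres them at a matrix point where $H$ is invertible. Kernels are transferred to linear pencils by Schur complements, and the pencils are compressed by support projections. The matrix centre is then removed by passing to a free product with a matrix algebra, which requires the additivity of $\Delta_1$ over free families and its value on matrix algebras.

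We work with $H$ itself and construct a factorization. The rows $g$ of power series for which $g(\Xi)$ vanishes on $\Ker H(\Xi)$ form a left module, whose closure in a free Hardy space is shift-invariant. Stack $m$ orthonormal wandering vectors of this subspace into a matrix $W$. After a small perturbation of $W$, condition \eqref{nocycles} forces $W(\Xi)$ to have dense range, so $m\le\rank H(\Xi)$. The Wold decomposition now factors $H$ through at most $\rank H(\Xi)$ dimensions on each ball of radius less than $r$, and a convergent infinite product extends the factorization to radius $r$. The rank formula is proved in full from textbook facts about Hilbert spaces, Banach algebras and traces. The semifir theorem and Cohn's localization theory enter only in the statement about $\sM_d(r)$.

Several ingredients are borrowed. Building a cycle from difference quotients, a kernel vector and a co-kernel vector is the method of \cite[Lemma 1, Theorem 3]{ChS}, \cite[Section 3]{MSY} and \cite[Lemma 5.1]{AMST}. Our operator $K$ packages the degree-lowering maps that Mai, Speicher and Weber \cite{MSW} and the authors of \cite{ChS} use to argue by induction on the degree of a polynomial. The description of shift-invariant subspaces is due to Popescu \cite{Pop-char} and Davidson--Pitts \cite{DP}. Applying it on an increasing family of balls and passing to the limit is the strategy behind the semifir theorem of \cite{AMS}, and our limiting argument is of the classical Mittag-Leffler type (compare \cite{Arens}). The new step is Theorem \ref{wanderbound}, where orthogonality to wandering vectors takes the place of induction on the degree.

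\subsection{Reader's guide}
Section \ref{sec:background} fixes notation and recalls the Wold decomposition. Section \ref{sec:cycles} proves the bound on the wandering dimension; this is the only place where \eqref{nocycles} is used. Section \ref{sec:application} passes to radius $r$ and deduces the theorem.

\section{Background}\label{sec:background}

Inner products are linear in the second argument, and $y^*$ is the functional $\ip{y}{\cdot}$.

\subsection{Free power series}

For a word $\om=k_1\cdots k_n$ in the letters $1,\dots,d$, put $|\om|=n$ and $\fz^\om=\fz_{k_1}\cdots\fz_{k_n}$. We use the same notation for tuples of operators, with $\Xi^{\om*}:=(\Xi^\om)^*$. Let $F=\sum_\om\hat F_\om\fz^\om$ be a formal power series with complex matrix coefficients, and let $F^{(n)}$ be its homogeneous part of degree $n$. For $0<s<\infty$ set
\[
\|F\|_s^2:=\sum_\om s^{2|\om|}\|\hat F_\om\|_{\mathrm{HS}}^2,\qquad |F|_s:=\sum_{n\ge0}\|F^{(n)}\|_s.
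\]
Both norms increase with $s$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{compare}
\|F\|_s\le|F|_s\le(1-s^2/t^2)^{-1/2}\,\|F\|_t,\qquad s<t.
\end{equation}
A word has at most one prefix of length $n$, so $\|F^{(n)}G\|_s\le\|F^{(n)}\|_s\|G\|_s$. Summing,
\begin{equation}\label{products}
\|FG\|_s\le|F|_s\|G\|_s,\qquad |FG|_s\le|F|_s|G|_s.
\end{equation}
Thus the scalar series with $\|f\|_s<\infty$ form a Hilbert space $\bH_s$, the free Hardy space of radius $s$, and those with $|f|_s<\infty$ form a unital Banach algebra $\sA_s$. The radius of convergence of $f$ is the reciprocal of $\limsup_n\|f^{(n)}\|_1^{1/n}$. By the root test,
\[
\sO_d(r)=\bigcap_{s<r}\bH_s=\bigcap_{s<r}\sA_s.
\]

Let $q:=\rownorm{\Xi}$. By induction on $n$,
\begin{equation}\label{rowpowers}
\sum_{|\om|=n}\Xi^\om\Xi^{\om*}\le q^{2n}I.
\end{equation}
Writing $f^{(n)}(\Xi)$ as the row $(\Xi^\om)_{|\om|=n}$ times the column of coefficients gives $\|f^{(n)}(\Xi)\|\le q^n\|f^{(n)}\|_1$. For every $s>q$, evaluation at $\Xi$ is therefore a contractive homomorphism $\sA_s\to\fM$, and by \eqref{compare} it is also a bounded linear map $\bH_s\to\fM$. Matrices are evaluated entrywise.

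\subsection{Wandering subspaces}

The left free shifts act on rows of series by $L_kg:=\fz_kg$. On $\bH_s^{1\times\ell}$, the operators $s^{-1}L_k$ are isometries with pairwise orthogonal ranges, and these ranges span the rows with zero constant term. If $\cN\subseteq\bH_s^{1\times\ell}$ is a closed subspace invariant under every $L_k$, its \emph{wandering subspace} is
\[
\cW(\cN):=\cN\ominus(L_1\cN\oplus\dots\oplus L_d\cN).
\]

\begin{lemma}[Wold decomposition \cite{Pop-char,DP}]\label{wold}
Suppose that $\cW(\cN)$ has a finite orthonormal basis $w_1,\dots,w_m$, and let $W$ be the matrix with these rows. Then $f\mapsto fW$ is a unitary from $\bH_s^{1\times m}$ onto $\cN$.
\end{lemma}

\begin{proof}
Iterating the definition gives, for every $n$,
\[
\cN=\bigoplus_{|\om|<n}L^\om\cW(\cN)\ \oplus\ \bigoplus_{|\om|=n}L^\om\cN.
\]
A vector of $\cN$ orthogonal to all the spaces $L^\om\cW(\cN)$ thus has no terms of degree less than $n$, for any $n$, and is zero. Hence the vectors $s^{-|\om|}\fz^\om w_j$ form an orthonormal basis of $\cN$. The expansion of a vector in this basis also converges coefficientwise, so it is a formal product $fW$.
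\end{proof}

\subsection{The von Neumann rank}

View $A\in\fM^{p\times\ell}$ as an operator from $\cJ^\ell$ to $\cJ^p$, and let $V\in\fM^{p\times\ell}$ be the partial isometry in its polar decomposition. Then $V^*V$ and $VV^*$ project onto $(\Ker A)^\perp$ and $(\Ker A^*)^\perp$. With $\Tr$ the unnormalized trace, the rank of $A$ is
\[
\rank A:=(\Tr\otimes\tau)(V^*V)=(\Tr\otimes\tau)(VV^*)\le\min(p,\ell).
\]
Since $\tau$ is faithful, $\rank A=\ell$ if and only if $\Ker A=\{0\}$, and $\rank A=p$ if and only if $\Ker A^*=\{0\}$. Also, $\Ker A\subseteq\Ker B$ implies $\rank B\le\rank A$.

\section{Wandering vectors and trace-class cycles}\label{sec:cycles}

The cycles that we need all come from one operator. In the next lemma, adjoints of shifts are taken in $\bH_1^{1\times\ell}$, so that $L^{\om*}g=\sum_\alpha\hat g_{\om\alpha}\fz^\alpha$.

\begin{lemma}\label{Klemma}
Suppose that $q=\rownorm{\Xi}<1<r$. For $g\in\bH_1^{1\times\ell}$ and $y\in\cJ$, the series of rank-one operators
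\[
K(g,y):=\sum_\om(L^{\om*}g)\,y^*\,\Xi^\om\ :\ \cJ\longrightarrow\bH_1^{1\times\ell}
\]
converges absolutely in trace norm, and the following hold.
\begin{itemize}
\item[(i)] $\|K(g,y)\|\le(1-q)^{-1}\|g\|_1\|y\|$. If $g\in\sO_d(r)^{1\times\ell}$, then $K(g,y)$ takes values in $\sO_d(r)^{1\times\ell}$.
\item[(ii)] $K(g,y)=gy^*+\sum_kL_k^*K(g,y)\Xi_k$.
\item[(iii)] For $a\in\cJ$, the $j$th entry of $K(g,y)a$ has constant term $\ip{y}{g^j(\Xi)a}$, where $g^j$ is the $j$th entry of $g$.
\item[(iv)] If $v,w\in\cW(\cN)$ for a closed invariant subspace $\cN\subseteq\bH_1^{1\times\ell}$, then $v^*K(w,y)=\ip{v}{w}\,y^*$.
\end{itemize}
\end{lemma}

\begin{proof}
For $t\ge1$ we have $\sum_{|\om|=n}\|L^{\om*}g\|_t^2\le\|g\|_t^2$. By \eqref{rowpowers} and the Cauchy--Schwarz inequality in each degree,
\[
\sum_\om\|L^{\om*}g\|_t\,\|\Xi^{\om*}y\|\le\sum_{n\ge0}q^n\|g\|_t\|y\|=\frac{\|g\|_t\|y\|}{1-q}.
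\]
Taking $t=1$ gives the convergence and the norm bound, and taking all $t\in[1,r)$ gives the rest of (i). For (ii), split off the empty word and sort the other words by their last letter. For (iii), note that the constant term of $L^{\om*}g$ is $\hat g_\om$. Finally, $v^*K(w,y)=\sum_\om\ip{L^\om v}{w}\,y^*\Xi^\om$, and $L^\om v\perp w$ for every non-empty word $\om$. This is (iv).
\end{proof}

Now let $\rownorm{\Xi}<r$ and $H\in\sO_d(r)^{p\times\ell}$. The annihilator of the kernel of $H(\Xi)$,
\begin{equation}\label{ann}
\sI:=\left\{g\in\sO_d(r)^{1\times\ell}\ \middle|\ g(\Xi)x=0\ \text{ for all }x\in\Ker H(\Xi)\right\},
\end{equation}
is a left $\sO_d(r)$-module containing the rows of $H$. For $s<r$, its closure $\cN_s$ in $\bH_s^{1\times\ell}$ is invariant under the shifts.

\begin{thm}\label{wanderbound}
If $\Delta_1(\Xi)=d$ and $\rownorm{\Xi}<s<r$, then $\dim\cW(\cN_s)\le\rank H(\Xi)$.
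\end{thm}

\begin{proof}
Replacing $\Xi$ by $\Xi/s$, $r$ by $r/s$ and every series $f(\fz)$ by $f(s\fz)$, we may assume that $s=1$, so that $q<1<r$. Let $w_1,\dots,w_m\in\cW(\cN_1)$ be orthonormal, $m\ge1$. Choose $g_1,\dots,g_m\in\sI$ with
\[
\|g_i-w_i\|_1\le\frac{1-q}{2m},
\]
and let $G$ be the $m\times\ell$ matrix with rows $g_i$. By \eqref{ann}, $\Ker H(\Xi)\subseteq\Ker G(\Xi)$. It suffices to prove that $\Ker G(\Xi)^*=\{0\}$, since then $m=\rank G(\Xi)\le\rank H(\Xi)$.

Let $y=(y_1,\dots,y_m)\in\Ker G(\Xi)^*$ and put $K:=\sum_iK(g_i,y_i)$. By Lemma \ref{Klemma}(iii), the $j$th entry of $Ka$ has constant term $\ip{(G(\Xi)^*y)_j}{a}=0$ for every $a\in\cJ$. Thus
\begin{equation}\label{noconstant}
K=\sum_kL_kL_k^*K.
\end{equation}
Fix $x\in\Ker H(\Xi)$ and define the bounded operator $E:\bH_1^{1\times\ell}\to\cJ$ by $Eg:=g(\Xi)x$. Then $EL_k=\Xi_kE$ and $Eg_i=0$. The operators $T_k:=EL_k^*K$ on $\cJ$ are trace-class. By \eqref{noconstant} and Lemma \ref{Klemma}(ii), respectively,
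\[
\sum_k\Xi_kT_k=E\sum_kL_kL_k^*K=EK,\qquad
\sum_kT_k\Xi_k=E\Big(K-\sum_ig_iy_i^*\Big)=EK.
\]
So $T$ is a cycle, and every $T_k$ vanishes by \eqref{nocycles}.

This says that $(L_k^*Ka)(\Xi)x=0$ for all $a\in\cJ$ and $x\in\Ker H(\Xi)$. The row $Ka$, and hence also $L_k^*Ka$, has entries in $\sO_d(r)$ by Lemma \ref{Klemma}(i). Therefore $L_k^*Ka\in\sI$. By \eqref{noconstant}, the range of $K$ lies in $\bigoplus_kL_k\cN_1$, which is orthogonal to each $w_j$. Lemma \ref{Klemma}(iv) now gives
\[
0=w_j^*K=y_j^*+\sum_iw_j^*K(g_i-w_i,y_i).
\]
By Lemma \ref{Klemma}(i), $\|y_j\|\le\frac1{2m}\sum_i\|y_i\|$. Summing over $j$ shows that $y=0$.
\end{proof}

\begin{remark}
One can stop here by quoting a result that is also used in \cite{AMST}: a full matrix over $\sO_d(r)$ is invertible at some tuple of complex matrices of row-norm less than $r$ \cite[Lemma 5.8]{AMS}. Indeed, suppose that $H$ is $\ell\times\ell$ and $\rank H(\Xi)<\ell$. Theorem \ref{wanderbound} and Lemma \ref{wold} give $H=FW$ with entries in $\bH_s$, where $W$ has fewer than $\ell$ rows. So $\det H(X)=0$ for all matrix tuples with $\rownorm{X}<s$, and by the identity theorem for all those with $\rownorm{X}<r$. Hence $H$ is not full. The next section replaces this citation by a direct argument.
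\end{remark}

\section{Application to $\sO_d(r)$}\label{sec:application}

The factorizations obtained at different radii differ by invertible matrices. To make them converge, we use convergence factors, as in a Weierstrass product.

\begin{lemma}\label{runge}
For $s<r$, the group $\GL_m(\sO_d(r))$ is dense in $\GL_m(\sA_s)$.
\end{lemma}

\begin{proof}
For $U\in\GL_m(\sA_s)$, the path $t\mapsto U(t\fz)$, $0\le t\le1$, is continuous in $\GL_m(\sA_s)$ and joins $U$ to the connected group $\GL_m(\C)$. So $U$ lies in the identity component of the invertible group of a Banach algebra, and is a finite product $e^{B_1}\cdots e^{B_N}$. Approximate each $B_i$ by a matrix polynomial $P_i$. Then $e^{\pm P_i}$ has entries in $\sA_t$ for every $t$, so $e^{P_1}\cdots e^{P_N}$ belongs to $\GL_m(\sO_d(r))$ and approximates $U$.
\end{proof}

\begin{prop}\label{glue}
Let $\sI$ be any left submodule of $\sO_d(r)^{1\times\ell}$, with closure $\cN_s$ in $\bH_s^{1\times\ell}$. Suppose that $\dim\cW(\cN_{s_n})=m<\infty$ along a sequence $0<s_0<s_1<\cdots$ tending to $r$. Then there is $G\in\sO_d(r)^{m\times\ell}$ such that $\sI\subseteq\sO_d(r)^{1\times m}\,G$.
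\end{prop}

\begin{proof}
If $m=0$ then $\sI=\{0\}$ by Lemma \ref{wold}, so assume $m\ge1$. For $n\ge1$, let $W_n$ be a matrix as in that lemma for $\cN_{s_n}$. Since $\cN_{s_{n+1}}\subseteq\cN_{s_n}$, we have
\[
W_{n+1}=U_nW_n,\qquad U_n\in\bH_{s_n}^{m\times m}.
\]
We claim that $U_n\in\GL_m(\sA_{s_{n-1}})$. Left polynomial combinations of the rows of $W_{n+1}$ are dense in $\cN_{s_{n+1}}$, which contains $\sI$, so they are also dense in $\cN_{s_n}$. Hence
\[
\|PU_n-I\|_{s_n}=\|PW_{n+1}-W_n\|_{s_n}
\]
can be made arbitrarily small by the choice of a matrix polynomial $P$. By \eqref{compare} we can arrange that $|PU_n-I|_{s_{n-1}}<1$, so $U_n$ has a left inverse over $\sA_{s_{n-1}}$. The constant term of $U_n$ is then an invertible matrix. Thus $U_n$ is invertible as a formal series and its left inverse is two-sided, which proves the claim.

Set $V_1:=I$. By Lemma \ref{runge}, we can inductively choose $V_{n+1}\in\GL_m(\sO_d(r))$ so close to $V_nU_n^{-1}$ that
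\[
C_n:=V_{n+1}U_nV_n^{-1}\qquad\text{satisfies}\qquad|C_n^{\pm1}-I|_{s_{n-1}}\le2^{-n}.
\]
Put $G_n:=V_nW_n$. Given $h\in\sI$, write $h=\varphi_nW_n$ with $\varphi_n\in\bH_{s_n}^{1\times m}$, and put $f_n:=\varphi_nV_n^{-1}$. By \eqref{compare} and \eqref{products}, $\varphi_{n+1}U_n\in\bH_{s_n}^{1\times m}$, so injectivity in Lemma \ref{wold} gives $\varphi_{n+1}U_n=\varphi_n$. Therefore
\[
h=f_nG_n,\qquad G_{n+1}=C_nG_n,\qquad f_{n+1}=f_nC_n^{-1}.
\]
Fix $s<r$. Once $s_{n-1}\ge s$, the norms $|G_n|_s$ and $|f_n|_s$ are finite, and
\[
|G_{n+1}-G_n|_s\le2^{-n}|G_n|_s,\qquad|f_{n+1}-f_n|_s\le2^{-n}|f_n|_s.
\]
As $\prod_n(1+2^{-n})<\infty$, these tails are bounded, hence Cauchy, in $|\cdot|_s$. Their limits $G$ and $f$ are also coefficientwise limits, so they do not depend on $s$ and have entries in $\sO_d(r)$. We obtain $h=fG$, where $G$ does not depend on $h$.
\end{proof}

\begin{thm}\label{main}
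Let $0<r\le+\infty$, and suppose that $\rownorm{\Xi}<r$ and $\Delta_1(\Xi)=d$. Then
\[
\rank H(\Xi)=\rho(H)\qquad\text{for every }H\in\sO_d(r)^{p\times\ell}.
\]
In particular, if $H\in\sO_d(r)^{\ell\times\ell}$ is full, then $\Ker H(\Xi)=\Ker H(\Xi)^*=\{0\}$.
\end{thm}

\begin{proof}
Let $\sI$ be the module \eqref{ann}. By Theorem \ref{wanderbound}, $\dim\cW(\cN_s)$ is an integer between $0$ and $\rank H(\Xi)$ whenever $\rownorm{\Xi}<s<r$. It therefore takes one value $m\le\rank H(\Xi)$ along some sequence increasing to $r$. The rows of $H$ lie in $\sI$, so Proposition \ref{glue} gives $\rho(H)\le m\le\rank H(\Xi)$.

Conversely, write $H=FG$ over $\sO_d(r)$, where $G$ has $\rho(H)$ rows. Then $\Ker G(\Xi)\subseteq\Ker H(\Xi)$, so $\rank H(\Xi)\le\rank G(\Xi)\le\rho(H)$. The last assertion is the case $p=\ell=\rho(H)$.
\end{proof}

\begin{cor}\label{embed}
Under the hypotheses of Theorem \ref{main}, $H(\Xi)$ is invertible over $\widetilde{\fM}$ for every full matrix $H$ over $\sO_d(r)$, and evaluation at $\Xi$ extends uniquely to an embedding $\sM_d(r)\hookrightarrow\widetilde{\fM}$.
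\end{cor}

\begin{proof}
A square matrix over $\fM$ that is injective with dense range has a closed, densely defined, affiliated inverse, and so is invertible over $\widetilde{\fM}$; see \cite[Lemma 5.5]{MSY}. The universal skew field of fractions of a semifir is its universal localization at the full matrices \cite[Theorem 7.5.13, Corollary 7.5.14]{Cohn}. That is, a unital homomorphism from the semifir to any ring extends uniquely to the skew field as soon as it makes all full matrices invertible. By Theorem \ref{main}, this applies to evaluation at $\Xi$. The extension is injective because it is a unital homomorphism from a skew field to a non-zero ring.
\end{proof}

\section{Tool and computational resource disclosure}

The argument and the text of this note were produced by an AI language model. No step depends on a computer calculation.

\end{document}
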